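# Two players and a switch: a short proof of Zhao's theorem on models for acyclic directed mixed graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao determined the inclusions among the standard statistical models of an acyclic directed mixed graph. The hardest one says that structural equations with graph-dependent noise satisfy the nested Markov property. We give a short, self-contained proof of his whole theorem, including strictness. An m-separation lets two players with independent noises generate the relevant variables while announcing only the conditioning variables, and such announcements preserve independence. This one fact gives the ordinary Markov property, the Markov property after intervention, and the identification of fixing with intervention. Zhao's completeness theorem follows with little extra work.

## 1. The theorem and its history

The models below are sets of probability laws attached to an acyclic directed mixed graph (ADMG). They are defined in Section 2. We keep Zhao's names, except that we write Aug for his model A.

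State spaces are nonempty standard Borel spaces. As in [Z], the nested Markov model NM is considered only for finite or countable state spaces, and is otherwise omitted from the statement. No positivity is assumed.

**Theorem 1** (Zhao [Z, Theorem 1, which includes Theorem 3]).

**(a)** For every ADMG,
$$\mathrm{PE}\subseteq\mathrm{CE}\subseteq\mathrm{NE}=\mathrm{E}\subseteq\mathrm{NM}\subseteq\mathrm{M}=\mathrm{Aug}\subseteq\mathrm{MI}.$$

**(b)** For exogenously bidirected ADMGs, also $\mathrm E=\mathrm{EF}=\mathrm{NM}=\mathrm M$.

**(c)** For DAGs, also $\mathrm{PE}=\mathrm{CE}=\mathrm F=\mathrm M$.

**(d)** For bidirected graphs, also $\mathrm M=\mathrm{MI}$.

**(e)** Each of $\mathrm{PE}\ne\mathrm{CE}$ and $\mathrm{CE}\ne\mathrm E$ holds for some bidirected graph. Each of $\mathrm E\ne\mathrm{NM}$ and $\mathrm{NM}\ne\mathrm M$ holds for some ADMG. For some DAG, $\mathrm M\ne\mathrm{MI}$.

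DAGs and bidirected graphs are exogenously bidirected, so (e) gives the strictness of every one-way arrow in [Z, Figure 1].

### Previous results

The equality $\mathrm F=\mathrm M$ is classical [L]. Richardson [R] proved $\mathrm M=\mathrm{Aug}$ and part (d). Richardson, Evans, Robins and Shpitser [RERS], building on Tian and Pearl [TP], proved $\mathrm{CE}\subseteq\mathrm{NM}$. Sadeghi and Soo [SS] studied equations of type E on ancestral graphs. Forré [Fo] gave a density-free proof of the global Markov property for DAGs with input vertices.

Zhao's two substantive additions are $\mathrm E\subseteq\mathrm{NM}$ and $\mathrm{EF}=\mathrm M$, and his is the only proof of the full theorem that I know. For $\mathrm E\subseteq\mathrm{NM}$ it proceeds as follows.

1. It constructs a model of potential outcomes and proves consistency and causal irrelevance.
2. It proves a Markov property for single-world intervention graphs, using Richardson's augmentation theorem and undirected factorization.
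3. It derives a formula relating fixing to intervention.
4. It verifies an ordered local property and invokes the local-to-global theorem for kernels from [RERS].
5. It treats null conditioning events separately, both for fixing and for independence.

The inclusion $\mathrm{EF}\subseteq\mathrm M$ has its own factorization argument.

### What is new

The contribution is the proof. Two elementary lemmas (Section 3) give $\mathrm E\subseteq\mathrm M$ on general state spaces, and hence $\mathrm{EF}\subseteq\mathrm M$. Two further applications of the second lemma (Section 4) replace steps 1–5.

The proof uses no potential-outcome calculus, undirected factorization or local-to-global theorem, and null events need no separate cases. No theorem about graphical models is assumed: the parts of Theorem 1 that Zhao quotes from the literature are proved here too. Zhao's route also yields a characterization of causal Markov models [Z, Theorem 4], which we neither use nor reprove.

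The ingredients have precedents.

- For DAGs, our splits are a form of Darwiche's edge-deletion test [D] and of the partition criteria in [HLP, Lemma 19] and [HDC]. The closest precedent is [HDC], which derives do-calculus from such a criterion when the noises are mutually independent.
- That public discussion preserves independence is standard in communication complexity and information theory [KN, AC].
- Randomizing the input vertices appears in [FM].
- The switch in Section 4 is the regime indicator of Pearl and Dawid [P1, Da].

## 2. Definitions

These are the definitions of [Z] in lighter notation.

### Graphs

An ADMG $G$ has a finite vertex set $V$, directed and bidirected edges, and no directed cycle. Write $G[H]$ for the subgraph induced on $H$.

- A set is *ancestral* if it contains the parents of its members.
- A *root* is a vertex without parents.
- A *district* is a connected component of the bidirected part.
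- Two vertex sets are *linked* if they intersect or a bidirected edge joins them.
- $G$ is *exogenously bidirected* if every bidirected edge joins two roots. It is a *DAG* if it has no bidirected edges, and *bidirected* if it has no directed edges.

Walks may repeat vertices. An interior occurrence of a vertex on a walk is a *collider* if both adjacent edges have an arrowhead there, and a *non-collider* otherwise. A walk is *open given $C$* if its colliders are in $C$ and its non-colliders are not. For disjoint $A,B,C$, we write $A\perp_m B\mid C$ (*m-separation*) if no walk from $A$ to $B$ is open given $C$.

A *collider walk* is a walk with no non-colliders. The undirected graph $G[H]^a$ joins two distinct vertices if they are the ends of a collider walk in $G[H]$.

Zhao also puts a bidirected loop at every vertex. We omit these loops. Lemma 1 and its proof hold with or without them, and its condition (ii) ignores them.

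### Independence and factorization models

A law of $X=(X_v)_{v\in V}$ belongs to

- **M** if $A\perp_m B\mid C$ implies $X_A\perp\!\!\!\perp X_B\mid X_C$;
- **MI** if this holds for $C=\emptyset$;
- **Aug** if $X_A\perp\!\!\!\perp X_B\mid X_C$ whenever $A,B,C$ are disjoint subsets of an ancestral set $H$ and $C$ separates $A$ from $B$ in $G[H]^a$.

Let $G$ be exogenously bidirected with root set $R$. The model **EF** consists of the laws
$$P(dx)=P(dx_R)\prod_{v\notin R}P(dx_v\mid x_{\mathrm{pa}(v)})$$
whose margin on $R$ is in $\mathrm M(G[R])$. For a DAG, **F** consists of the laws $\prod_v P(dx_v\mid x_{\mathrm{pa}(v)})$.

### Equations

A *system on $G$* is a family of random variables satisfying
$$X_v=f_v(X_{\mathrm{pa}(v)},\varepsilon_v),\qquad v\in V,$$
where the $f_v$ are measurable and
$$\varepsilon_S\perp\!\!\!\perp\varepsilon_T\quad\text{whenever $S$ and $T$ are not linked.}\tag{1}$$
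The model **E** consists of the laws of such $X$.

Call new random variables *fresh* if they are mutually independent and jointly independent of everything already defined. Appending a fresh $\xi_v$ to each noise preserves (1), because $\varepsilon_S,\varepsilon_T,\xi_S,\xi_T$ are then mutually independent for unlinked $S,T$.

### Expansions

Keep the directed edges of $G$, delete its bidirected edges, and add $[0,1]$-valued latent roots in one of three ways.

- *Pairwise:* add a common parent for the two ends of each bidirected edge.
- *Clique:* add a common parent for the members of each bidirected clique, singletons included.
- *Noise:* add a parent $v'$ of each $v$, with $v'\leftrightarrow w'$ whenever $v\leftrightarrow w$ in $G$.

The models **PE**, **CE** and **NE** consist of the $V$-margins of the Markov laws of the respective expansions.

### The nested model

Let the state spaces be countable. For $J\subseteq V$, obtain $G_J$ by deleting every edge with an arrowhead in $J$. Obtain $\widetilde G_J$ from $G_J$ by joining all pairs in $J$ by bidirected edges.

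A probability kernel $q(x_{V\setminus J}\mid x_J)$ is *Markov* if the following holds whenever $A\perp_m B\mid C$ in $\widetilde G_J$. After possibly exchanging $A$ and $B$, we have $A\cap J=\emptyset$, and there is a kernel $g$ with
$$q(x_A,x_{(B\cup C)\setminus J}\mid x_J)=g(x_A\mid x_C)\,q(x_{(B\cup C)\setminus J}\mid x_J)\quad\text{for all }x.\tag{2}$$

For $j\notin J$, let $D$ be the set of proper descendants of $j$ in $G_J$, and let $N=V\setminus(J\cup\{j\}\cup D)$. The vertex $j$ is *fixable* if its district in $G_J$ is disjoint from $D$. *Fixing* it replaces $J$ by $J\cup\{j\}$ and $q$ by
$$q(x_N\mid x_J)\,q(x_D\mid x_j,x_N,x_J).\tag{3}$$
As in [Z], the second factor is a chosen version of the conditional kernel. The choice matters only at null conditioning events.

A law $P$ is in **NM** if these versions can be chosen so that every kernel obtained from $P$ by successively fixing fixable vertices is Markov. This includes $P$ itself.

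### Facts from measure theory

We use three textbook facts about standard Borel spaces [K].

- Regular conditional distributions exist.
- Each such space is Borel isomorphic to a Borel subset of $[0,1]$. So noises and latent variables may equivalently be $[0,1]$-valued or take values in any standard Borel space.
- For each probability kernel $\kappa$ into such a space, there is a measurable $f$ such that $f(x,U)$ has law $\kappa(\cdot\mid x)$ for every $x$, where $U$ is uniform on $[0,1]$.

## 3. Two lemmas

**Definition.** A *$C$-split* is a pair $(S,T)$ of disjoint vertex sets such that $S\cup T$ is ancestral and contains $C$, and every edge between $S$ and $T$ is directed with its tail in $C$.

**Lemma 1.** For disjoint $A,B,C$, the following are equivalent.

(i) $A\perp_m B\mid C$.

(ii) There is a $C$-split $(S,T)$ with $A\subseteq S$ and $B\subseteq T$.

(iii) For some ancestral $H\supseteq A\cup B\cup C$, the set $C$ separates $A$ from $B$ in $G[H]^a$.

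The equivalence of (i) and (iii) is due to Richardson [R]. The proof of $\mathrm E\subseteq\mathrm{NM}$ needs only (i)⇒(ii).

*Proof.* (i)⇒(ii). Let $H$ be the smallest ancestral set containing $A\cup B\cup C$. Obtain $G^-$ from $G[H]$ by deleting the directed edges with tail in $C$. Let $S$ be the union of the connected components of $G^-$ that meet $A$, and let $T=H\setminus S$. Then $(S,T)$ is a $C$-split.

Suppose that $B$ meets $S$. Choose a walk in $G^-$ from $A$ to $B$ with the fewest collider occurrences outside $C$. Its non-colliders are tails of edges of $G^-$, so they lie outside $C$. By (i), the walk therefore has a collider $v\notin C$. Let $\pi$ be a shortest directed path in $G$, possibly trivial, from $v$ to $A\cup B\cup C$. This path lies in $G^-$.

- If $\pi$ ends in $C$, insert at $v$ the path $\pi$ followed by its reverse.
- If $\pi$ ends in $B$, replace the part of the walk after $v$ by $\pi$.
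- If $\pi$ ends in $A$, replace the part before $v$ by the reverse of $\pi$.

Each operation reduces the number of colliders outside $C$, a contradiction.

(ii)⇒(iii). Take $H=S\cup T$. A path from $A$ to $B$ in $G[H]^a$ that avoids $C$ has an edge from $S\setminus C$ to $T\setminus C$. The corresponding collider walk contains an edge between $S$ and $T$, and hence a tail in $C$. But a collider walk has tails only at its ends, a contradiction.

(iii)⇒(i). Suppose there is an open walk from $A$ to $B$. Every non-collider on it is an ancestor of a collider or an endpoint, so the walk lies in $H$. Cutting it at its non-colliders gives collider walks with ends outside $C$. These connect $A$ to $B$ in $G[H]^a$ while avoiding $C$, a contradiction. ∎

For the next lemma, picture one player holding $\varepsilon_S$ and another holding $\varepsilon_T$. They compute their variables in topological order and announce those in $C$.

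**Lemma 2.** If $X$ is a system on $G$ and $(S,T)$ is a $C$-split, then $X_S\perp\!\!\!\perp X_T\mid X_C$.

*Proof.* Fix a topological order. List $C$ as $c_1,\dots,c_n$ in that order and put $Z_i=(X_{c_1},\dots,X_{c_i})$.

Every vertex of $S$ has its parents in $S\cup C$. By substitution, each $X_v$ with $v\in S$ is a measurable function of $\varepsilon_S$ and of the $X_c$ with $c\in C$ preceding $v$. The same holds for $T$. It therefore suffices to prove
$$\varepsilon_S\perp\!\!\!\perp\varepsilon_T\mid Z_i,\qquad i=0,\dots,n.$$

For $i=0$ this is (1). Assume it for $i-1$, and suppose by symmetry that $c_i\in S$. Then $X_{c_i}$ is a function of $(\varepsilon_S,Z_{i-1})$. So for every measurable $\Gamma$, almost surely,
$$\Pr(\varepsilon_T\in\Gamma\mid\varepsilon_S,Z_i)=\Pr(\varepsilon_T\in\Gamma\mid\varepsilon_S,Z_{i-1})=\Pr(\varepsilon_T\in\Gamma\mid Z_{i-1}).$$
The right side is a function of $Z_i$ alone, which proves the claim for $i$. ∎

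Together, the two lemmas give $\mathrm E\subseteq\mathrm M$.

## 4. Systems are nested Markov

Let $X$ be a system on $G$ with countable state spaces. Take fresh variables $\xi_v$, each giving positive probability to every state of $v$.

For $J\subseteq V$, define $X^J$ by replacing the equation of each $v\in J$ with $X^J_v=\xi_v$. This is a system on $G_J$. Indeed, if $S,T$ are unlinked in $G_J$, then $S\setminus J$ and $T\setminus J$ are unlinked in $G$, and the remaining noises are fresh. Define, for every $x$,
$$q_J(x_{V\setminus J}\mid x_J)=\frac{\Pr(X^J=x)}{\Pr(\xi_J=x_J)}.$$
Since $q_\emptyset$ is the law of $X$, the following two claims prove $\mathrm E\subseteq\mathrm{NM}$.

**Claim 1.** *Every $q_J$ is Markov.*

*Proof.* Let $A\perp_m B\mid C$ in $\widetilde G_J$. Lemma 1 gives a $C$-split $(S,T)$ of $\widetilde G_J$ with $A\subseteq S$ and $B\subseteq T$. The bidirected clique $J$ cannot meet both sides, so by symmetry assume $S\cap J=\emptyset$.

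In $G_J$, the vertices of $J\setminus T$ receive no arrowheads and have no children in the ancestral set $S\cup T$. Hence $(S,T\cup J)$ is a $C$-split of $G_J$. Lemma 2 gives $X^J_A\perp\!\!\!\perp X^J_{B\cup J}\mid X^J_C$. Thus, with $W=B\cup C\cup J$ and some kernel $g$,
$$\Pr(X^J_A=x_A,\ X^J_W=x_W)=g(x_A\mid x_C)\Pr(X^J_W=x_W)\quad\text{for all }x.$$
Dividing by $\Pr(\xi_J=x_J)>0$ gives (2). ∎

**Claim 2.** *If $j$ is fixable in $G_J$ and $J'=J\cup\{j\}$, then fixing $j$ in $q_J$, with a suitable version of the conditional, gives $q_{J'}$.*

*Proof.* Let $D,N$ be as in (3), let $C=V\setminus D$, and let $\Delta$ be the district of $j$ in $G_J$. Take a fresh fair bit $\sigma$. Put $Y=X^J$ if $\sigma=0$, and $Y=X^{J'}$ if $\sigma=1$.

Then $(Y,\sigma)$ is a system on the graph obtained from $G_J$ by adding a vertex $s$ and the single edge $s\to j$. The vertex $s$ carries $\sigma$. The vertex $j$ has noise $(\varepsilon_j,\xi_j)$ and uses $\sigma$ to select its equation.

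In this graph, $(V\setminus\Delta,\ \Delta\cup\{s\})$ is a $C$-split. No bidirected edge crosses, since $\Delta$ is a district. The edge $s\to j$ does not cross. An edge with tail in $D$ has both ends in $D$, and $D\subseteq V\setminus\Delta$ by fixability, so it does not cross either.

Lemma 2 now gives $Y_D\perp\!\!\!\perp\sigma\mid Y_C$. Hence a single kernel $k$ satisfies
$$\Pr(X^I=x)=k(x_D\mid x_C)\Pr(X^I_C=x_C)$$
for both $I=J$ and $I=J'$, and for all $x$. Dividing by $\Pr(\xi_I=x_I)$ gives
$$q_J(x_{V\setminus J}\mid x_J)=k(x_D\mid x_C)\,q_J(x_j,x_N\mid x_J),\tag{4}$$
$$q_{J'}(x_{V\setminus J'}\mid x_{J'})=k(x_D\mid x_C)\,q_{J'}(x_N\mid x_{J'}).\tag{5}$$

By (4), $k$ is a version of $q_J(x_D\mid x_j,x_N,x_J)$. Since $N$ contains no descendant of $j$, we have $X^{J'}_N=X^J_N$. Since also $\xi_j$ is independent of $(X^J,\xi_J)$, we get $q_{J'}(x_N\mid x_{J'})=q_J(x_N\mid x_J)$. So the right side of (5) is exactly (3). ∎

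## 5. The remaining inclusions

We have proved $\mathrm E\subseteq\mathrm M$ and $\mathrm E\subseteq\mathrm{NM}$. Lemma 1 gives $\mathrm M=\mathrm{Aug}$. The inclusions $\mathrm{NM}\subseteq\mathrm M\subseteq\mathrm{MI}$ hold by definition.

**Part (b).** It suffices to prove $\mathrm M\subseteq\mathrm{EF}\subseteq\mathrm E$.

Take a law in M and a topological order with the roots $R$ first. If $v\notin R$ has predecessor set $T$, then $(\{v\},T)$ is a $\mathrm{pa}(v)$-split. By Lemma 1, the conditional law of $X_v$ given $X_T$ depends only on $X_{\mathrm{pa}(v)}$. The chain rule gives the EF factorization. Every split of $G[R]$ is a split of $G$, so the margin on $R$ is Markov.

Now take a law in EF. Draw $X_R$ from its margin and let each root be its own noise. These noises satisfy (1), because unlinked subsets of $R$ form an $\emptyset$-split of $G[R]$. Realize each remaining kernel with a fresh uniform noise. This is a system with the given law.

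**The rest of part (a).** All three expansions are exogenously bidirected. By (b), their Markov laws are exactly the laws of their systems.

*$\mathrm{PE}\subseteq\mathrm{CE}$.* Extend a system on the pairwise expansion by making the additional latent variables constant.

*$\mathrm E\subseteq\mathrm{NE}$.* Give $v'$ the noise and the value $\varepsilon_v$, and give $v$ a constant noise. This turns a system on $G$ into one on the noise expansion.

*$\mathrm{CE}\subseteq\mathrm E$ and $\mathrm{NE}\subseteq\mathrm E$.* Take a system on either expansion, with noises $\eta$. Let $L(v)$ consist of $v$ and its latent parents, and put $L(S)=\bigcup_{v\in S}L(v)$. Substituting the latent equations expresses $X_v$ as a function of $X_{\mathrm{pa}_G(v)}$ and $\varepsilon_v:=\eta_{L(v)}$. If $S,T$ are unlinked in $G$, then by construction $L(S),L(T)$ are unlinked in the expansion. Hence (1) holds.

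**Part (c).** A DAG is its own pairwise expansion, so $\mathrm{PE}=\mathrm M$ and the models between them coincide. The graph $G[R]$ has no edges, so its Markov laws are the product laws. Thus $\mathrm{EF}=\mathrm F$.

**Part (d).** In a bidirected graph, the only walks open given $\emptyset$ between distinct vertices are single edges. So MI says exactly that $\varepsilon=X$ satisfies (1). Hence $\mathrm{MI}\subseteq\mathrm E\subseteq\mathrm M$.

## 6. Strictness

All observed variables here are binary. The examples are classical: the triangle and Bell scenarios [Fr, PR], the instrumental inequality [P2], and the Verma constraint [VP]. We verify them directly.

**$\mathrm{PE}\ne\mathrm{CE}$.** On the bidirected triangle, let $X_1=X_2=X_3$ be a fair bit. One common latent parent generates this law, so it is in CE.

Suppose it is in PE, and let $U$ be the latent parent of $\{1,2\}$. By m-separation, $X_1\perp\!\!\!\perp X_2\mid U$ and $X_3\perp\!\!\!\perp U$. The first relation makes $\Pr(X_1=1\mid U)$ equal to its own square. The second makes it $1/2$, a contradiction.

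**$\mathrm{CE}\ne\mathrm E$.** On $1\leftrightarrow2\leftrightarrow3\leftrightarrow4$, let $X_1,X_2,X_4$ be independent fair bits and let $X_3=X_2+X_1X_4 \bmod 2$. Then $X_1\perp\!\!\!\perp(X_3,X_4)$ and $(X_1,X_2)\perp\!\!\!\perp X_4$. So the law is in $\mathrm{MI}=\mathrm E$.

Suppose it is in CE, and let $U$ be the latent parent of $\{2,3\}$. By m-separation, given almost any value of $U$, the pairs $(X_1,X_2)$ and $(X_4,X_3)$ are independent and $X_1,X_4$ remain fair. Fix such a value at which the equation for $X_3$ also holds almost surely. For $i,l\in\{0,1\}$, choose values $(i,a_i)$ of the first pair and $(l,b_l)$ of the second with positive conditional probability. Then $a_i+b_l\equiv il\pmod 2$ for all four $(i,l)$. Summing gives $0\equiv1$.

**$\mathrm E\ne\mathrm{NM}$.** Take $1\to2\to3$ with $2\leftrightarrow3$, and a strictly positive law $p$. Vertex 2 can be fixed only after vertex 3. For $J=\emptyset$, $\{1\}$ or $V$, the graph $\widetilde G_J$ has no m-separations between nonempty sets. The other cases are:

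| $J$ | Kernel | m-separations between nonempty sets |
|---|---|---|
| $\{3\}$ | $p(x_1,x_2)$ | one side is $\{3\}$ |
| $\{1,3\}$ | $p(x_2\mid x_1)$ | 2 from 3 given 1 |
| $\{2,3\}$ | $p(x_1)$ | one side is $\{1\}$ |

Equation (2) holds in each case, so every such $p$ is in NM.

In a system, however, $X_1\perp\!\!\!\perp\varepsilon_3$. Therefore
$$\sum_{i=0}^1\Pr(X_2=0,X_3=i\mid X_1=i)\le\sum_{i=0}^1\Pr\bigl(f_3(0,\varepsilon_3)=i\bigr)=1.$$
A positive law in which both terms on the left equal $2/3$ is thus outside E.

**$\mathrm{NM}\ne\mathrm M$.** Take $1\to2\to3\to4$ with $1\to3$ and $2\leftrightarrow4$. Only 1 and 4 are nonadjacent. Given any subset of $\{2,3\}$, one of the walks
$$1\to3\to4,\qquad 1\to2\leftrightarrow4,\qquad 1\to3\leftarrow2\leftrightarrow4$$
is open. So every law is in M.

Let $X_1,X_2,X_3$ be independent fair bits and let $X_4=X_1$. Vertex 3 is fixable. Fixing it involves no null conditioning event and gives the kernel $\frac14\mathbf 1\{x_4=x_1\}$. This violates (2) for the separation $1\perp_m4\mid3$ in $\widetilde G_{\{3\}}$.

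**$\mathrm M\ne\mathrm{MI}$.** On $1\to2\to3$, every law is in MI. The law with $X_1=X_3$ a fair bit and $X_2$ constant is not in M.

This completes the proof of Theorem 1. ∎

## 7. The completeness theorem

Zhao's second main result follows by extending the substitution argument of Section 5.

Let $G'$ be an ADMG on $V'\supseteq V$, and call the vertices of $V'\setminus V$ latent. The *projection* $G$ of $G'$ on $V$ has $w\to v$ if $G'$ has a directed path from $w$ to $v$ with latent interior. It has $w\leftrightarrow v$ if $G'$ has a collider-free path between them with latent interior and arrowheads at both ends.

The *completion* of a model over a class of graphs assigns to $G$ the $V$-margins of all laws of that model on all graphs $G'$ in the class that project to $G$. Latent variables are $[0,1]$-valued, and, following [Z], NM is read as M on these $G'$. A model is *complete* if it equals its completion.

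**Theorem 2** ([Z, Theorem 2]). Among the models of Theorem 1(a), exactly CE, E, NE and MI are complete over exogenously bidirected ADMGs. Exactly CE and MI are complete over DAGs.

*Proof.* Let $G'$ project to $G$. Let $L(v)$ consist of $v$ and all latent vertices having a directed path to $v$ with latent interior. The parents of $v$ in $G$ are the members of $V$ with a child in $L(v)$. Moreover, for $S,T\subseteq V$,
$$S,T\text{ are linked in }G\iff L(S),L(T)\text{ are linked in }G'.\tag{6}$$
Indeed, a path defining $w\leftrightarrow v$ consists of two directed paths, within $L(w)$ and $L(v)$, whose sources coincide or are joined by a bidirected edge. Conversely, any two such directed paths yield a defining path, after cutting at their last common vertex if they meet.

We first show that for each of E, CE and MI, the margins of the model on $G'$ lie in the model on $G$.

*For E.* Substitute the latent equations and give $v$ the tuple of noises indexed by $L(v)$. Condition (1) follows from (6).

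*For CE.* By Theorem 1(b), a law in $\mathrm{CE}(G')$ is generated by equations $X_u=f_u(X_{\mathrm{pa}(u)},(U_K)_{K\ni u})$. Here the $U_K$ are independent and indexed by the bidirected cliques of $G'$, and the private noise of $u$ has been merged into $U_{\{u\}}$. After substitution, $U_K$ enters only the equations of $K^*=\{v\in V:L(v)\cap K\ne\emptyset\}$. By (6), $K^*$ is a bidirected clique of $G$. Grouping the $U_K$ according to $K^*$ gives a system on the clique expansion of $G$.

*For MI.* By Lemma 1, $A\perp_m B\mid\emptyset$ holds exactly when the ancestral closures of $A$ and $B$ are unlinked. If $\bar A$ is the closure of $A\subseteq V$ in $G$, then its closure in $G'$ is $L(\bar A)$. By (6), the two graphs have the same unconditional separations among subsets of $V$. This proves the inclusion. It also shows that adding constant latent variables extends any law in $\mathrm{MI}(G)$ to one in $\mathrm{MI}(G')$.

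The clique and noise expansions both project to $G$. Combining this with Theorem 1 and the three inclusions, we obtain the completions.

- Over either class, MI has completion MI.
- Over DAGs, all the other models agree with CE and M. Their completion is CE, attained by the clique expansion.
- Over exogenously bidirected graphs, E, NE, NM, M and Aug agree. Their completion is E, attained by the noise expansion. The models PE and CE have completion CE, attained by the clique expansion.

Theorem 1(e) now shows that exactly the stated models are complete. ∎
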